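# Higher Robin eigenvalues under a perimeter constraint: regularity of minimizers and optimality of k equal balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cito and Giacomini proved that the $k$-th Robin eigenvalue has a minimizer under a perimeter constraint, in a relaxed class of finite perimeter sets with cracks. We prove that every such minimizer is an open set whose reduced boundary is smooth almost everywhere. We also solve the original problem, among Lipschitz sets of perimeter $p$ in $\mathbb R^N$, when $\beta p^{1/(N-1)}\le c_Nk^{(N-2)/(N(N-1))}$. The minimizers are then exactly the unions of $k$ equal balls, and this range is sharp up to the constant. For $N\ge3$ it contains all but finitely many $k$, whatever $\beta$ and $p$ are. The same argument shows that $k$ equal balls are optimal under a volume constraint in a range of the order conjectured by Antunes, Freitas and Kennedy.

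## 1. Introduction

Let $N\ge2$, $\beta>0$ and $\mathcal H=\mathcal H^{N-1}$. For a bounded Lipschitz open set $A\subset\mathbb R^N$, not necessarily connected, let $\lambda_1(A)\le\lambda_2(A)\le\dots$ be the eigenvalues of $-\Delta$ with the boundary condition $\partial_\nu u+\beta u=0$. We study
$$\inf\{\lambda_k(A):\ \mathcal H(\partial A)=p\}.\tag{P}$$

Cito and Giacomini [CG] relax (P) as follows. A *configuration* $X=(\Omega,\Gamma)$ consists of a set $\Omega$ of finite perimeter and volume, and a countably $\mathcal H$-rectifiable crack $\Gamma\subset\Omega^1$ with $\mathcal H(\Gamma)<\infty$. Here $\Omega^t$ is the set of points of density $t$. Put
$$K=\partial^*\Omega\cup\Gamma,\qquad P(X)=\operatorname{Per}(\Omega)+2\mathcal H(\Gamma),\qquad \int_{\partial X}f=\int_K(f^++f^-)\,d\mathcal H,$$
where $f^\pm$ are the two traces of $f$. The space $\Theta(X)$ consists of the $v\in SBV(\mathbb R^N)$ that vanish outside $\Omega$, satisfy $\mathcal H(J_v\setminus K)=0$, and have finite energy
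$$a_X(v)=\int|\nabla v|^2+\beta\int_{\partial X}v^2 .$$
The eigenvalues $\lambda_j(X)$ are those of this form in $L^2(\Omega)$. A Lipschitz set $A$ is identified with $(A,\emptyset)$.

### Previous results

The main theorem of [CG] (Theorem 4.3) says that $\lambda_k$ attains its minimum among configurations with $P(X)=p$, that minimizers are bounded, and that the minimum equals (P). It does not show that a minimizer is open. Existence for (P) itself is stated there to be open for every $k\ge2$. The problem restricted to convex sets was treated by Cito [C]. I know of no later progress on (P).

Under a volume constraint, $\lambda_1$ is minimized by a ball (Bossel, Daners; see [BD]) and $\lambda_2$ by two equal balls (Kennedy [Ke]). For $k\ge3$, Bucur and Giacomini [BG2] constructed relaxed minimizers. Nahon [N] obtained open minimizers for functionals that increase strictly in *each* of $\lambda_1,\dots,\lambda_k$, which excludes $\lambda_k$ itself.

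Antunes, Freitas and Kennedy [AFK] conjectured that $k$ equal balls minimize $\lambda_k$ at fixed volume for $\beta<\beta_k$, with $\beta_k$ growing like $k^{1/N}$. Freitas and Kennedy [FK] proved the analogue for unions of rectangles. See [BL] for a 2026 account of this conjecture.

### New results

Call a configuration $X$ with $P(X)=p>0$ *$k$-optimal* if no configuration $X'$ with $P(X')=p$ has $\lambda_j(X')<\lambda_j(X)$ for all $j\le k$. Every relaxed minimizer of $\lambda_k$ is $k$-optimal. So is every minimizer in [CG, Theorem 4.5], with $k$ the largest index involved.

**Theorem 1.** *Let $N\ge2$, $k\ge1$ and $\beta,p>0$, and let $X=(\Omega,\Gamma)$ be $k$-optimal. There is a bounded open set $A$, with at most $k$ components, such that:*

1. *$|A\triangle\Omega|=0$ and $\mathcal H(\partial A\triangle K)=0$;*
2. *$|A\cap B_r(x)|\ge cr^N$ and $\mathcal H(\partial A\cap B_r(x))\le Cr^{N-1}$ for $x\in\partial A$ and $r\le1$;*
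3. *$\Theta(X)=H^1(A)$, with equivalent norms;*
4. *$\mathcal H$-almost every point of $\partial^*A$ has a neighbourhood in which $A$ is the subgraph of a $C^\infty$ function and the eigenfunctions are smooth up to the boundary.*

Thus the value (P) is always attained by an open set, with inner boundaries counted twice.

**Theorem 2.** *Let $\gamma=\frac{N-2}{N(N-1)}$, and define $r$ by $k\operatorname{Per}(B_r)=p$. There are $c_N,C_N>0$, depending only on $N$, with the following properties.*

*(a) If $\beta p^{1/(N-1)}\le c_Nk^\gamma$, then every configuration with $P(X)=p$ satisfies*
$$\lambda_k(X)\ge\frac1k\sum_{j=1}^k\lambda_j(X)\ge\lambda_1(B_r).\tag{1.1}$$
*The second inequality is an equality if and only if, up to null sets, $\Gamma=\emptyset$ and $\Omega$ is a union of $k$ disjoint balls of radius $r$. These unions are therefore exactly the minimizers of $\lambda_k$.*

*(b) If $k\ge2$ and $\beta p^{1/(N-1)}\ge C_Nk^\gamma$, then $k$ equal balls do not minimize $\lambda_k$.*

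For $N\ge3$ and any $\beta,p$, this solves (P) for all but finitely many $k$. For $N=2$ it solves (P) for all $k$ when $\beta p\le c_2$.

**Theorem 3.** *Define $r$ by $k|B_r|=m$. If $\beta m^{1/N}\le c_Nk^{1/N}$, then (1.1) holds for every configuration with $|\Omega|=m$. Among bounded Lipschitz open sets of volume $m$, the minimizers of $\lambda_k$ are then exactly the unions of $k$ disjoint equal balls.*

In particular, the optimal value at volume $m$ is asymptotic to $N\beta(|B_1|k/m)^{1/N}$ as $k\to\infty$. The upper bound is in [AFK], where its optimality was left open.

Some questions remain. Outside the range of Theorem 2(a), I neither exclude cracks nor prove that they are smooth. I also do not prove that the balls lose optimality at a single value of $\beta$, which is a further part of the conjecture as stated in [FK].

**Methods.** Theorems 2 and 3 follow from a sharp bound on a Riesz mean, used as in the Berezin–Li–Yau inequality. We prove the bound by cutting configurations into pieces that have at most one low eigenvalue. The cut is chosen by a level-set differential inequality, similar to those used for nondegeneracy in [CK, N].

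Theorem 1 follows the decay scheme of De Giorgi, Carriero and Leaci [DCL]. The difficulty is that optimality controls only one combination of the eigenfunctions, and that combination depends on the competitor. We show that this still gives a relative isoperimetric inequality, which in turn controls every eigenfunction.

## 2. Preliminaries

We use [AFP] for $SBV$ functions and [M] for sets of finite perimeter. All subsets $E,F,T$ of $\Omega$ considered below have finite perimeter. We allow the empty configuration, which has no eigenvalues.

Let $h(b)$ be the first eigenvalue of $B_1$ with Robin parameter $b$. The function $h$ is analytic near $0$, and increasing and concave on $[0,\infty)$. It satisfies $h(0)=0$, $h'(0)=N$ and $h(\infty)=\lambda_1^D(B_1)$, where $D$ stands for Dirichlet. Put
$$\ell(R)=\lambda_1(B_R)=R^{-2}h(\beta R).$$

We use the following known results.

**(K1)** [CG, §3] The space $(\Theta(X),a_X)$ is a Hilbert space, compactly embedded in $L^2(\Omega)$. The min–max formula holds and the eigenfunctions are bounded. Moreover $\lambda_j(tX;\beta)=t^{-2}\lambda_j(X;t\beta)$, and this is strictly decreasing in $t$.

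**(K2)** [CG, Theorems 5.1 and 5.3] Suppose that $P(X_i)$ is bounded and $\Omega_i\to\Omega$ in $L^1$. Then there are a configuration $X=(\Omega,\Gamma)$ and a subsequence along which $P(X)\le\liminf P(X_i)$ and $\lambda_j(X)\le\liminf\lambda_j(X_i)$ for all $j$.

**(K3)** (Faber–Krahn, [BG1].) If $w\in\Theta(X)$ and $|\{w\ne0\}|\le|B_R|$, then $a_X(w)\ge\ell(R)\|w\|_2^2$. A bounded Lipschitz open set of volume $|B_R|$ with $\lambda_1=\ell(R)$ is a ball [BD].

The bounded elements of $\Theta(X)$ form an algebra. It contains $1_\Omega$, and $\eta1_\Omega$ for $\eta\in C^1_c(\mathbb R^N)$. In particular $\Theta(X)$ is dense in $L^2(\Omega)$.

**Cutting.** For $E\subset\Omega$ define
$$X_E=(E,\Gamma\cap E^1),\qquad S(E;U)=\mathcal H(U\cap\partial^*E\setminus K),\qquad S(E)=S(E;\mathbb R^N).$$
So $S(E)=S(\Omega\setminus E)$ is the area of the new cut. If $f\in\Theta(X)$ is bounded, then $f1_E\in\Theta(X_E)$ and
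$$\int_{\partial X_E}f1_E=\int_{\partial X}f1_E+\int_{\partial^*E\setminus K}f\,d\mathcal H,\qquad P(X_E)=\int_{\partial X}1_E+S(E).\tag{2.1}$$
Indeed, at almost every point of $K$ the traces of $1_E$ are $0$ or $1$. Such a point lies in $\partial^*E\cup(\Gamma\cap E^1)$ exactly when at least one trace is $1$. Off $K$, the function $f$ is approximately continuous $\mathcal H$-almost everywhere. The second formula is the case $f=1_\Omega$.

The coarea formula on $U\setminus K$ gives, for $v\in\Theta(X)$,
$$\int_{t_1}^{t_2}S(\Omega\cap\{v>t\};U)\,dt=\int_{U\cap\{t_1<v<t_2\}}|\nabla v|.\tag{2.2}$$

**Lemma 2.1.** *Suppose that $|E|^{(N-1)/N}\le C_1S(E)$ for all $E\subset\Omega$ with $|E|\le m_1$. If $w\in\Theta(X)$ is bounded and $m=|\{w\neq0\}|\le m_1$, then $\|w\|_q\le qC_1m^{1/N}\|\nabla w\|_q$ for $q=1,2$.*

*Proof.* Integrate the inequality $|\{|w|^q>t\}|\le C_1m^{1/N}S(\{|w|^q>t\})$ over $t>0$. Then use (2.2) and Hölder's inequality. ∎

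## 3. Optimality of k equal balls

In this section $c$ and $C$ depend only on $N$. Until §3.3, $\beta$ is small in terms of $N$.

### 3.1. A sharp bound on a Riesz mean

We treat both constraints together:

- in the *perimeter case*, $d=N-1$ and $G(X)=P(X)/\operatorname{Per}(B_1)$;
- in the *volume case*, $d=N$ and $G(X)=|\Omega|/|B_1|$.

In both cases $G(X)\ge R^d$ when $|\Omega|=|B_R|$. Define
$$\kappa=-\ell'(1)/d,\qquad\mu=\ell(1)+\kappa .$$
As $\beta\to0$, we have $\ell(R)/\beta\to N/R$ in $C^2_{\rm loc}(0,\infty)$. Also $\ell(R)\ge\ell(1)/R$ for $R\le1$, by concavity of $h$. Hence, for small $\beta$,
$$\beta/2\le\kappa\le\mu\le3N\beta,\qquad \ell(R)\ge\frac{\mu}{4R}\quad\text{for }R\le1.\tag{3.1}$$
Moreover
$$\ell(R)+\kappa R^d\ge\mu\quad\text{for all }R>0,\text{ with equality only at }R=1.\tag{3.2}$$
To see this, note that on $[1/4,7N]$ the left side is strictly convex and has a critical point at $1$. Outside this interval one of its two terms exceeds $3N\beta$.

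Set
$$\mathcal J(X)=\kappa G(X)-\sum_j(\mu-\lambda_j(X))_+ .$$

**Proposition 3.1.** *There are $\beta_0,c_0>0$, depending only on $N$, with the following property. Let $\beta\le\beta_0$, and in the perimeter case assume that*
$$|\Omega|\le c_0\beta^{-N^2/2}.\tag{3.3}$$
*Then $\mathcal J(X)\ge0$. If $\mathcal J(X)=0$, and in the volume case $X$ is also a bounded Lipschitz open set, then $X$ is a finite union of disjoint unit balls without cracks.*

Let $u_1,\dots,u_n$ be orthonormal eigenfunctions for all the eigenvalues below $\mu$. Let $V$ be their span, and put
$$M=\Big\|\sum_{j\le n}u_j^2\Big\|_\infty .$$
Then $n\le M|\Omega|$. If $n\ge1$, then $\sqrt M=\max\{\|v\|_\infty:v\in V,\ \|v\|_2=1\}$. So we can choose $\psi_0\in V$ with $\operatorname{ess\,sup}\psi_0=1$ and $\|\psi_0\|_2^2=1/M$.

**Lemma 3.2.** *Let $n\ge1$ and $m_*>0$. Suppose that*
$$a_X(w)\ge\mu\,\big(m_*/|\{w\ne0\}|\big)^{1/N}\|w\|_2^2\tag{3.4}$$
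*for all bounded $w\in\Theta(X)$ with $0<|\{w\ne0\}|\le m_*$. Then*
$$4/M\ge|\{\psi_0>1/2\}|\ge c\,m_*.$$

*Proof.* The first inequality is Chebyshev's. For the second, put $m(t)=|\{\psi_0>t\}|$. We may assume $m(1/2)\le m_*$.

There is $f\in V$ with $a_X(\psi_0,w)=\int fw$ for all $w\in\Theta(X)$. It satisfies $\|f\|_\infty\le\sqrt M\,\mu\|\psi_0\|_2=\mu$. For $1/2\le t<1$ let $w=(\psi_0-t)_+$ and $I(t)=\int w>0$. Then $a_X(w)\le a_X(\psi_0,w)\le\mu I$, so
$$I^2\le m\|w\|_2^2\le m\,(m/m_*)^{1/N}I .$$
Since $I'=-m$, this gives $-(I^{1/(N+1)})'\ge m_*^{1/(N+1)}/(N+1)$. Integrating over $(1/2,1)$ yields $m(1/2)\ge I(1/2)\ge cm_*$. ∎

By (K3) and (3.1), condition (3.4) always holds with $m_*=|B_{1/4}|$. So every configuration with $n\ge1$ satisfies
$$M\le C,\qquad|\{\psi_0>1/2\}|\ge c.\tag{3.5}$$

For $E\subset\Omega$ define the trial energy
$$\mathcal E(E)=\kappa G(X_E)+\sum_{j\le n}\Big(a_{X_E}(u_j1_E)-\mu\int_Eu_j^2\Big).$$
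If $(\phi_i)$ is an orthonormal eigenbasis of $X_E$, the sum equals
$$\sum_i(\lambda_i(X_E)-\mu)\sum_{j\le n}\langle u_j,\phi_i\rangle^2 .$$
The inner sums lie in $[0,1]$ by Bessel's inequality, which proves the first inequality below. The second holds for every finite partition $\Omega=\bigcup E_i$, by (2.1), (3.1), (3.5) and $\mathcal E(\Omega)=\mathcal J(X)$:
$$\mathcal J(X_E)\le\mathcal E(E),\qquad\sum_i\mathcal E(E_i)\le\mathcal J(X)+C\beta\sum_iS(E_i).\tag{3.6}$$

**Lemma 3.3 (concentration).** *There are $c_0,M_0>0$, depending only on $N$, with the following property. Let $|\Omega|>0$ and $\mathcal J(X)\le0$. In the perimeter case, assume also (3.3) and that $\mathcal J(X)\le\mathcal J(X_E)$ for all $E\subset\Omega$. Then $M\ge M_0$.*

*Proof.* From $\mathcal J(X)\le0$ we get $0<G(X)\le Cn\le CM|\Omega|$. This settles the volume case. In the perimeter case, the isoperimetric inequality and (3.3) give
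$$M\ge c|\Omega|^{-1/N}\ge c\,c_0^{-1/N}\beta^{N/2}.\tag{3.7}$$

Apply (3.6) to the partition $\{E,\Omega\setminus E\}$. Since $\mathcal E(\Omega\setminus E)\ge\mathcal J(X)$, we obtain
$$c\beta\operatorname{Per}(E)-\mu M|E|\le\mathcal E(E)\le C\beta S(E).$$
Hence $|E|^{(N-1)/N}\le CS(E)$ whenever $|E|\le cM^{-N}$. By Lemma 2.1, condition (3.4) holds with $m_*=c\min\{M^{-N},\beta^{-N/2}\}$. Lemma 3.2 then gives
$$M\le CM^N\qquad\text{or}\qquad M\le C\beta^{N/2}.$$
For small $c_0$, (3.7) excludes the second alternative. The first gives $M\ge M_0$. ∎

**Lemma 3.4 (splitting).** *There is $v_0=v_0(N)>0$ such that the following holds for small $\beta$. If $n\ge2$ and $M\ge M_0$, there are disjoint $E,F\subset\Omega$ with $|E|,|F|\ge v_0$ and*
$$\mathcal J(X_E)+\mathcal J(X_F)\le\mathcal J(X).$$
*Either this inequality is strict, or $|\Omega\setminus(E\cup F)|=0$ and $S(E)=0$.*

*Proof.* *Step 1.* We find $\psi\in V$ with
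$$\|\psi\|_2\le C,\qquad|\{\psi>1/2\}|\ge v_0,\qquad|\Omega\cap\{\psi<1/4\}|\ge v_0 .$$
If $|\Omega|\ge17/M_0$, take $\psi=\psi_0$, and use (3.5) together with $|\{\psi_0\ge1/4\}|\le16/M_0$.

Otherwise, since $n\ge2$, we can choose $v\in V$ with $\|v\|_2=1$ and $\int v=0$. As $|v|\le\sqrt M$, we have $\int v_+=\int v_-\ge1/(2\sqrt M)$. With $b=1/(4\sqrt M|\Omega|)\ge c$, it follows that
$$|\{v<0\}|\ge\frac1{2M},\qquad|\{v>b\}|\ge\frac1{4M}.$$
Take $\psi=v/(2b)$.

*Step 2.* We have $|\{\psi>1/4\}|\le C$. By the pigeonhole principle there is an interval $(t-\delta,t+\delta)\subset(1/4,1/2)$, with $\delta=\delta(N)>0$, such that $|\{|\psi-t|<\delta\}|\le|B_{1/8}|$. For $0<s\le\delta$ put
$$E_s=\{\psi\ge t+s\},\quad F_s=\Omega\cap\{\psi\le t-s\},\quad T_s=\{|\psi-t|<s\},\quad g(s)=\int_{T_s}|\nabla\psi|.$$
By Step 1, $|E_s|,|F_s|\ge v_0$. By (2.2), $g$ is absolutely continuous. For almost every $s$ the three sets have finite perimeter, and $S(T_s)\le S(E_s)+S(F_s)=g'(s)$.

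By (K3) and (3.1), $a_{X_{T_s}}(w)\ge2\mu\|w\|_2^2$ on $\Theta(X_{T_s})$. Since $\|\psi\|_2\le C$, and $\psi\ge1/4$ on $T_s$, we get
$$\mathcal E(T_s)\ge\frac12\sum_ja_{X_{T_s}}(u_j1_{T_s})\ge c\,a_{X_{T_s}}(\psi1_{T_s})\ge c\,W(s),$$
where
$$W(s)=\int_{T_s}|\nabla\psi|^2+\beta|T_s|^{(N-1)/N}.$$
So (3.6) gives, for almost every $s$,
$$\mathcal J(X_{E_s})+\mathcal J(X_{F_s})\le\mathcal J(X)+C\beta g'(s)-cW(s).\tag{3.8}$$

*Step 3.* If $cW(s)>C\beta g'(s)$ for one such $s$, the lemma holds with strict inequality. Otherwise $W\le C\beta g'$ almost everywhere, and therefore
$$g(s)^2\le|T_s|\int_{T_s}|\nabla\psi|^2\le C\beta\,g'(s)^{(2N-1)/(N-1)} .$$
With $\theta=\frac{2N-2}{2N-1}<1$, this reads $g'\ge c\beta^{-\theta/2}g^\theta$.

If $g>0$ on $(0,\delta)$, integration gives $g(\delta)^{1-\theta}\ge c\,\delta\beta^{-\theta/2}$. For small $\beta$ this contradicts $g(\delta)\le|T_\delta|^{1/2}\mu^{1/2}\|\psi\|_2\le C$. So $g$ vanishes on some interval $(0,s_0)$. For almost every $s$ in it, $g'(s)=W(s)=0$. Then $S(E_s)=0$ and $|T_s|=0$, and (3.8) finishes the proof. ∎

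### 3.2. Proof of Proposition 3.1

Let $|\Omega|=|B_R|>0$. If $n=0$, then $\mathcal J(X)>0$. If $n=1$, then (K3) and (3.2) give
$$\mathcal J(X)=\kappa G(X)+\lambda_1(X)-\mu\ge\kappa R^d+\ell(R)-\mu\ge0 .$$
Equality forces $R=1$, $G(X)=1$ and $\lambda_1(X)=\ell(1)$. Then $X$ is a unit ball without cracks. This follows from the isoperimetric inequality in the perimeter case, and from (K3) in the Lipschitz volume case.

*The inequality.* We prove $\mathcal J(X)\ge0$ for $|\Omega|\le iv_0$ by induction on $i$. The case $i=0$ is trivial. Suppose that $|\Omega|\le(i+1)v_0$ and $\mathcal J(X)<0$.

In the perimeter case, we first replace $X$ by a minimizer of $\mathcal J$ among the configurations $(\Omega',\Gamma')$ with $\Omega'\subset\Omega$. Such a minimizer exists, for the following reasons. By (3.5), these configurations have at most $C|\Omega|$ eigenvalues below $\mu$, so $P$ is bounded along a minimizing sequence. The sets of the sequence lie in a fixed set of finite volume, so they are precompact in $L^1$. Their volumes are bounded below by (K3), because $\lambda_1<\mu$. Finally, (K2) gives lower semicontinuity of $\mathcal J$.

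In both cases $n\ge2$, and Lemmas 3.3 and 3.4 apply. The sets $E$ and $F$ have volume at most $iv_0$. Hence $\mathcal J(X)\ge\mathcal J(X_E)+\mathcal J(X_F)\ge0$, a contradiction.

*Equality.* We use the same induction. Let $\mathcal J(X)=0$ and $n\ge2$. The minimality hypothesis of Lemma 3.3 holds by the inequality just proved. Lemma 3.4 then gives a partition $\Omega=E\cup F$ with $S(E)=0$ and $\mathcal J(X_E)=\mathcal J(X_F)=0$. If $X$ is a Lipschitz open set, $S(E)=0$ means that $E$ and $F$ are unions of components, so they are Lipschitz too.

By induction, $X_E$ and $X_F$ are unions of disjoint unit balls without cracks. The same then holds for $X$, because $\Omega^1\setminus(E^1\cup F^1)$ is a finite set of tangency points. ∎

### 3.3. Proofs of Theorems 2 and 3

By scaling we may take $r=1$, which replaces $\beta$ by $\beta r$. The constraint becomes $G(X)=k$.

The hypothesis of Theorem 3 becomes $\beta\le c$. That of Theorem 2(a) becomes $\beta\le ck^{-2/(N(N-1))}$. In the perimeter case $|\Omega|\le|B_1|k^{N/(N-1)}$, so (3.3) holds if $c_N$ is small. In both cases Proposition 3.1 gives
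$$\sum_{j\le k}\lambda_j(X)\ge k\mu-\sum_j(\mu-\lambda_j(X))_+=k\ell(1)+\mathcal J(X)\ge k\ell(1).$$
Equality requires $\mathcal J(X)=0$. Then $X$, assumed Lipschitz in the volume case, is a union of disjoint unit balls, and their number is $G(X)=k$. Conversely, such a union has $\lambda_1=\dots=\lambda_k=\ell(1)$. This proves Theorems 2(a) and 3.

For Theorem 2(b), keep $r=1$. The $k$ balls have $\lambda_k=h(\beta)\ge h(1)\min\{\beta,1\}$. The single ball with the same perimeter has radius $R=k^{1/(N-1)}$, and
$$\lambda_k(B_R)\le\lambda_k^D(B_R)\le Ck^{2/N}R^{-2}=Ck^{-2/(N(N-1))}.$$
This proves (b) for all $k$ larger than some $k_N$.

For each of the finitely many remaining $k\ge2$, it suffices to beat the balls for all large $\beta$. Let $U$ be the union of the tangent balls $B_1(\pm e_N)$, the cylinder $\{|x'|<\varepsilon,\ |x_N|<1\}$, and $k-2$ distant unit balls. The cylinder removes boundary area at least $c\varepsilon^{N-1}$ and adds $O(\varepsilon^N)$. So, for a small fixed $\varepsilon$, there is $t>1$ with $\operatorname{Per}(tU)=p$. Since $U$ contains $k$ disjoint unit balls,
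$$\lambda_k(tU)\le t^{-2}\lambda_1^D(B_1)<h(\beta)$$
for all large $\beta$. ∎

## 4. Proof of Theorem 1

Fix a $k$-optimal $X$, and let $u=(u_1,\dots,u_k)$ be its first $k$ orthonormal eigenfunctions. Constants may now depend on $N,k,\beta$ and $X$, except that $C_N$ depends only on $N$. By (K1), the definition of $k$-optimality also rules out competitors with $P(X')\le p$.

### 4.1. Comparison and isoperimetry

**Lemma 4.1.** *Let $P(X')\le2p$ and $u'\in\Theta(X')^k$. There are a unit vector $\xi\in\mathbb R^k$ and numbers $b,\Lambda\in[c,C]$ such that $v=\xi\cdot u$ and $v'=\xi\cdot u'$ satisfy*
$$\int|\nabla v|^2+b\int_{\partial X}v^2+\Lambda P(X)\le\int|\nabla v'|^2+b\int_{\partial X'}v'^2+\Lambda P(X')+C\big|1-\|v'\|_2^2\big| .$$

*Proof.* Let $p'=P(X')$ and $t=(p/\max\{p',p/2\})^{1/(N-1)}\in[1/2,2]$. Then $P(tX')\le p$, and $t-1=\vartheta(p-p')$ for some $\vartheta\in[c,C]$.

For a unit vector $\xi$ write $D=\int|\nabla v|^2$ and $Q=\beta\int_{\partial X}v^2$, and define $D',Q'$ in the same way from $v'$. The Rayleigh quotient of $v'(\cdot/t)$ on $tX'$ is $(t^{-2}D'+t^{-1}Q')/\|v'\|_2^2$.

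Suppose that $t^{-2}D'+t^{-1}Q'<(D+Q)\|v'\|_2^2$ for every unit $\xi$. Then the map $\xi\mapsto v'$ is injective, and min–max gives $\lambda_j(tX')<\lambda_j(X)$ for all $j\le k$. This is impossible. So for some $\xi$,
$$D'+tQ'\ge t^2(D+Q)\|v'\|_2^2 .$$
Now $t^2(D+Q)=D+tQ+(t-1)\big((t+1)D+tQ\big)$, and $\lambda_1(X)\le D+Q\le\lambda_k(X)$. The lemma follows with $b=t\beta$ and $\Lambda=\vartheta\big((t+1)D+tQ\big)$. ∎

**Lemma 4.2.** *There are $r_0\in(0,1)$ and $\varepsilon_0\in(0,|B_1|/8)$ such that the following hold for every $E\subset\Omega$ and every ball $B_r$ with $r\le r_0$.*

*(a) $\int_{\partial X}1_E\le C(S(E)+|E|)$. If $|E|\le|B_{r_0}|$, then $|E|^{(N-1)/N}\le CS(E)$.*

*(b) $\mathcal H(K\cap B_r)\le Cr^{N-1}$.*

*(c) $\int_{\partial X}|\varphi|\le C\int(|\nabla\varphi|+|\varphi|)$ for all bounded $\varphi\in\Theta(X)$.*

*(d) $|\int\nabla u_j\cdot\nabla\varphi|\le C\int|\nabla\varphi|$ for $j\le k$ and all bounded $\varphi\in\Theta(X)$ that vanish outside $B_r$.*

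*(e) If $|E\cap B_r|\le\varepsilon_0r^N$, then $|E\cap B_{r/2}|^{(N-1)/N}\le CS(E;B_r)$.*

*Proof.* (a) The first inequality is trivial if $S(E)\ge p$. Otherwise apply Lemma 4.1 with $X'=X_{\Omega\setminus E}$ and $u'=u1_{\Omega\setminus E}$. By (2.1), $P(X')=p-\int_{\partial X}1_E+S(E)$. The Dirichlet integral does not increase, the boundary integral increases by at most $CS(E)$, and $|1-\|v'\|_2^2|\le C|E|$. This proves the first inequality.

By (2.1) again, $c|E|^{(N-1)/N}\le P(X_E)\le C(S(E)+|E|)$. The last term can be absorbed when $|E|$ is small.

(b) Apply (a) to $E=\Omega\cap B_r$.

(c) Apply (a) to the sets $\{|\varphi|>t\}$, integrate in $t$, and use (2.2).

(d) Use the eigenvalue equation, the boundedness of $u_j$, part (c), and Lemma 2.1 with $q=1$.

(e) Let $m(s)=|E\cap B_s|$. By (a), $m(s)^{(N-1)/N}\le C_1\big(S(E;B_r)+m'(s)\big)$ for almost every $s<r$. Suppose that $m(r/2)^{(N-1)/N}>2C_1S(E;B_r)$. Then $(m^{1/N})'\ge1/(2NC_1)$ on $(r/2,r)$, so $m(r)>(4NC_1)^{-N}r^N$. This is excluded if $\varepsilon_0$ is small. ∎

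**Lemma 4.3.** *Let $v=\pm u_j$, $t\in\mathbb R$ and $r\le r_0$. If $|\Omega\cap B_r\cap\{v>t\}|\le\varepsilon_0r^N$, then*
$$v\le t+Cr^{1-N}\int_{B_r}|\nabla v|+Cr\qquad\text{a.e. in }\Omega\cap B_{r/4}.$$

*Proof.* Let $w=(v-t)_+1_\Omega$. We run De Giorgi's iteration in an arbitrary ball $B_s$ with $s\le r_0$. For $L\ge s$ put
$$s_i=\tfrac12(1+2^{-i})s,\qquad w_i=\big(w-(1-2^{-i})L\big)_+,\qquad Y_i=L^{-2}s^{-N}\int_{B_{s_i}}w_i^2 .$$
The set $A_i=B_{s_i}\cap\{w_{i+1}>0\}$ satisfies $|A_i|\le4^{i+1}s^NY_i$. Let $\eta$ be a cutoff between $B_{s_{i+1}}$ and $B_{s_i}$. Lemma 4.2(d) with $\varphi=\eta^2w_{i+1}$, followed by Young's inequality, gives
$$\int|\nabla(\eta w_{i+1})|^2\le C\int w_{i+1}^2|\nabla\eta|^2+C|A_i|\le C4^iL^2s^{N-2}Y_i .$$
By Lemma 2.1, $Y_{i+1}\le C16^iY_i^{1+2/N}$. Thus $Y_i\to0$ if $Y_0\le c$, which proves
$$\|w\|_{L^\infty(B_{s/2})}\le Cs^{-N/2}\|w\|_{L^2(B_s)}+Cs .$$

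Return to balls concentric with $B_r$, and let $r/4\le s<s'\le r/2$. Apply the last estimate on balls of radius $s'-s$ centred in $B_s$, and use $\|w\|_2^2\le\|w\|_\infty\|w\|_1$. We get
$$\|w\|_{L^\infty(B_s)}\le\tfrac12\|w\|_{L^\infty(B_{s'})}+C(s'-s)^{-N}\|w\|_{L^1(B_{r/2})}+Cr .$$
Since $w$ is bounded, the usual absorption lemma gives $\|w\|_{L^\infty(B_{r/4})}\le Cr^{-N}\|w\|_{L^1(B_{r/2})}+Cr$.

Finally, apply Lemma 4.2(e) to the superlevel sets of $w$ and use (2.2). This gives $\|w\|_{L^1(B_{r/2})}\le Cr\int_{B_r}|\nabla v|$, and the lemma follows. ∎

### 4.2. Full and flat balls

Let $\Pi$ be either $\mathbb R^N$ or an open half-space with $0\in\partial\Pi$. Suppose that
$$|(\Omega\triangle(x+\Pi))\cap B_r(x)|\le\varepsilon r^N,\qquad\mathcal H(K\cap B_r(x))\le\big(\operatorname{Per}(\Pi;B_1)+\varepsilon\big)r^{N-1}.$$
We then call $B_r(x)$ *$\varepsilon$-full* if $\Pi=\mathbb R^N$, and *$\varepsilon$-flat* if $\Pi$ is a half-space. In either case we call it *$\varepsilon$-good*. Define
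$$e(x,r)=r^{1-N}\int_{B_r(x)}|\nabla u|^2+r^{1/2}.$$
For $r\le1$ we have $r\le(re)^{1/2}\le e$.

Given a sequence of good balls, we rescale each one to $B_1$, and write $\Omega_i,\Gamma_i,K_i$ for the rescaled sets. After rotating and passing to a subsequence, we may assume that $\Pi$ is fixed. If the balls are $\varepsilon^{(i)}$-good with $\varepsilon^{(i)}\to0$, then
$$\Omega_i\to\Pi\ \text{ in }L^1(B_1),\qquad\mathcal H(K_i\cap U)\to0\quad\text{for every }U\Subset\Pi\cap B_1.\tag{4.1}$$
The second statement follows from lower semicontinuity of the perimeter in $B_1\setminus\overline U$.

**Lemma 4.4.** *There is $\varepsilon_1>0$ such that the following holds whenever $B_r(x)$ is $\varepsilon_1$-good and $r\le r_0$. Write $e=e(x,r)$ and $B=B_{r/8}(x)$.*

*(a) There is $z\in\mathbb R^k$ with $|z|\le C$ such that $|u-z|\le C(re)^{1/2}$ a.e. in $\Omega\cap B_{r/4}(x)$.*

*(b) For every set $F$ with $F\triangle\Omega\Subset B$,*
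$$\operatorname{Per}(\Omega;B)+2\mathcal H(\Gamma\cap B)\le\operatorname{Per}(F;B)+Ce\,r^{N-1}.$$

*Proof.* (a) We claim that, for small $\varepsilon_1$, every $E\subset\Omega$ with $S(E;B_r)\le\varepsilon_1r^{N-1}$ satisfies
$$\min\{|E\cap B_r|,\ |(\Omega\setminus E)\cap B_r|\}\le\varepsilon_0r^N.$$
Otherwise take rescaled counterexamples $E_i$ with $\varepsilon_1\to0$. Their perimeters in $B_1$ are bounded. By (4.1), a subsequence converges in $L^1(B_1)$ to a subset of $\Pi$ with zero perimeter in the connected set $\Pi\cap B_1$. This limit is empty or all of $\Pi\cap B_1$, a contradiction.

We may also assume $|\Omega\cap B_r|>\varepsilon_0r^N$. Fix $j$. Let $t^+$ be the least $t$ with $|\Omega\cap B_r\cap\{u_j>t\}|\le\varepsilon_0r^N$. Let $t^-$ be the greatest $t$ with $|\Omega\cap B_r\cap\{u_j<t\}|\le\varepsilon_0r^N$. By the claim and (2.2),
$$t^+-t^-\le\varepsilon_1^{-1}r^{1-N}\int_{B_r}|\nabla u_j|\le C(re)^{1/2}.$$
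Lemma 4.3, applied to $(u_j,t^+)$ and to $(-u_j,-t^-)$, bounds the oscillation of $u_j$ in $\Omega\cap B_{r/4}$ by $C(re)^{1/2}$. Take for $z$ the mean of $u$ over that set.

(b) Let $X'=(F,\Gamma\setminus B)$. We must bound $\Delta=P(X)-P(X')$ by $Cer^{N-1}$, so we may assume $\Delta\ge0$. Then $\operatorname{Per}(F;B)\le Cr^{N-1}$ by Lemma 4.2(b).

Choose $\eta\in C_c^\infty(B_{r/4}(x))$ with $0\le\eta\le1$, $\eta=1$ near $\overline B$, and $|\nabla\eta|\le C/r$. Put
$$u'=\eta z1_F+(1-\eta)u\in\Theta(X')^k,$$
and apply Lemma 4.1. By (a), the Dirichlet integral increases by at most $Cer^{N-1}$. Also $|1-\|v'\|_2^2|\le Cr^N\le Cer^{N-1}$.

In $B_{r/4}(x)$, the traces of $v^2$ from inside $\Omega$ and of $v'^2$ from inside $F$ all equal $(\xi\cdot z)^2+O(e)$. Therefore
$$\int_{\partial X}v^2-\int_{\partial X'}v'^2\ge(\xi\cdot z)^2\Delta-Cer^{N-1}\ge-Cer^{N-1}.$$
It follows that $\Lambda\Delta\le Cer^{N-1}$. ∎

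**Lemma 4.5.** *For every $\tau>0$ that is small in terms of $N$, there is $\varepsilon_2>0$ with the following property. If $r\le\varepsilon_2$ and $B_r(x)$ is $\varepsilon_2$-good, then $e(x,\tau r)\le\tau^{1/4}e(x,r)$.*

*Proof.* Suppose not, and take counterexamples $B_{r_i}(x_i)$ with $\varepsilon_2\to0$. Let $e_i=e(x_i,r_i)$, let $z_i$ be given by Lemma 4.4(a), and set
$$w_i(y)=(r_ie_i)^{-1/2}\big(u(x_i+r_iy)-z_i\big)1_{\Omega_i}(y).$$
On $B_{1/4}$ these functions are uniformly bounded, satisfy $\|\nabla w_i\|_2\le1$, and jump only on $K_i$. By Ambrosio's compactness theorem [AFP, Theorems 4.7 and 4.8], a subsequence satisfies $w_i\to w$ and $\nabla w_i\rightharpoonup\nabla w$ in $L^2(B_{1/4})$. By (4.1), $w$ vanishes outside $\Pi$ and belongs to $H^1(\Pi\cap B_{1/4})$.

After rescaling, Lemma 4.2(d) says, componentwise, that
$$\Big|\int\nabla w_i\cdot\nabla\varphi\Big|\le C(r_i/e_i)^{1/2}\|\nabla\varphi\|_1\le Cr_i^{1/4}\|\nabla\varphi\|_1 .$$
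Let $\eta\in C_c^\infty(B_{1/4})$. The choice $\varphi=\eta1_{\Omega_i}$ shows that $w$ is harmonic in $\Pi\cap B_{1/4}$, with the Neumann condition on $\partial\Pi$. By even reflection, $\int_{B_\tau}|\nabla w|^2\le C_N\tau^N$.

The choice $\varphi=\eta w_i$ shows that
$$\lim_i\int\eta|\nabla w_i|^2=-\int w\,\nabla w\cdot\nabla\eta=\int\eta|\nabla w|^2 .$$
Hence $\limsup_i e(x_i,\tau r_i)/e_i\le C_N\tau+\tau^{1/2}<\tau^{1/4}$, a contradiction. ∎

Fix $\tau<1/32$, small in terms of $N$. Then fix a small $\varepsilon\le\min\{\varepsilon_1,\varepsilon_2\}$. The further smallness conditions on $\tau$ and $\varepsilon$ used below depend only on $N$. Note that $e(x,r)\le\delta$ forces $r\le\delta^2$.

We shall use the following consequence of Lemma 4.4(b).

**(C)** *Let $B_{r_i}(x_i)$ be $\varepsilon$-good, with $e(x_i,r_i)\to0$. Along a subsequence, $\Omega_i$ converges in $L^1(B_{1/8})$ to a perimeter minimizer $\Omega_\infty$ in $B_{1/8}$, and $\mathcal H\llcorner K_i$ converges weakly in $B_{1/8}$ to the perimeter measure of $\Omega_\infty$.*

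Indeed, the choice $F=\Omega$ gives $\mathcal H(\Gamma_i\cap B_{1/8})\to0$. The sets $\Omega_i$ minimize perimeter in $B_{1/8}$ up to an error that tends to $0$. The standard compactness argument for such sets gives the rest (see the proof of [M, Theorem 21.14]).

We also recall that the following hold at $\mathcal H$-almost every $x$ (see [AFP, EG]):

- $e(x,r)\to0$ as $r\to0$, because $|\nabla u|^2\in L^1$;
- the $(N-1)$-dimensional density of $K$ at $x$ is $1$ if $x\in K$, and $0$ otherwise;
- $x\in\Omega^0\cup\Omega^1\cup\partial^*\Omega$.

We call such points *typical*.

### 4.3. Proof of assertions 1–3

We claim that there is $\delta>0$ such that, if $B_r(x)$ is $\varepsilon$-full and $e(x,r)\le\delta$, then $B_{\tau r}(x)$ is $\varepsilon$-full. If not, apply (C) to a sequence of counterexamples. The limit satisfies $|B_{1/8}\setminus\Omega_\infty|\le\varepsilon$. By the density estimates for perimeter minimizers, it contains $B_{1/16}$. So $B_{\tau r_i}(x_i)$ is $\varepsilon$-full for large $i$, a contradiction.

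For small $\delta$, Lemma 4.5 lets us iterate the claim. All the balls $B_{\tau^ir}(x)$ are then $\varepsilon$-full, so $K$ does not have density $1$ at $x$. Applying this to the balls $B_{r/2}(y)$ with $y\in B_{r/2}(x)$, we obtain
$$B_r(x)\text{ is }2^{-N}\varepsilon\text{-full and }e(x,r)\le2^{-N}\delta\quad\Longrightarrow\quad\mathcal H(K\cap B_{r/2}(x))=0.\tag{4.2}$$
Since $S(\Omega)=0$, Lemma 4.2(e) gives, for $r\le r_0$,
$$|\Omega\cap B_r(x)|\le\varepsilon_0r^N\quad\Longrightarrow\quad|\Omega\cap B_{r/2}(x)|=0.\tag{4.3}$$

Let $\Sigma$ be the support of $\mathcal H\llcorner K$. By (4.2) and (4.3), no typical point outside $K$ belongs to $\Sigma$. Hence $\mathcal H(\Sigma\triangle K)=0$.

The function $1_\Omega$ is almost everywhere constant on each component of $\mathbb R^N\setminus\Sigma$. Let $A$ be the union of the components on which it equals $1$. Then $A$ is open, $|A\triangle\Omega|=0$ and $\partial A\subset\Sigma$. Every ball centred on $\Sigma$ meets $\Omega$ in positive measure, so $\partial A=\Sigma$. This proves assertion 1.

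Assertion 2 follows from (4.3) and Lemma 4.2(b). The lower volume bound holds at every point of $\overline A$, and $|A|<\infty$, so $A$ is bounded.

Clearly $\Theta(X)$ embeds continuously in $H^1(A)$. Conversely, a bounded $w\in H^1(A)$, extended by zero, lies in $SBV(\mathbb R^N)$ and jumps only on $\Sigma$ [AFP, Proposition 4.4]. Hence $w\in\Theta(X)$. Lemma 4.2(c), applied to $w^2$, gives $a_X(w)\le C\|w\|_{H^1(A)}^2$. Truncation and the completeness of $\Theta(X)$ prove assertion 3.

Each component $A'$ of $A$ has $\partial A'\subset\Sigma$. So it has finite perimeter and $S(A')=0$, and Lemma 4.2(a) gives $|A'|\ge c$. There are thus finitely many components. By (2.1), $a_X$ is the direct sum of their forms, so we may choose each $u_j$ supported in a single component. If there were more than $k$ components, we could delete one on which $u=0$. This would lower $P$ without changing $u$, contradicting Lemma 4.1.

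### 4.4. Proof of assertion 4

*Step 1: flatness persists.* We claim that there is $\delta'>0$ such that, if $x\in\Sigma$, $B_r(x)$ is $\varepsilon$-flat and $e(x,r)\le\delta'$, then $B_{\tau r}(x)$ is $\varepsilon$-flat.

If not, apply (C) to a sequence of counterexamples. The origin lies in the support of the perimeter measure of $\Omega_\infty$. Otherwise $\Omega_\infty$ would be full or empty near $0$, and (4.2) or (4.3) would give $x_i\notin\Sigma$ for large $i$.

We also have $|(\Omega_\infty\triangle\Pi)\cap B_{1/8}|\le\varepsilon$, where we may take $\Pi=\{y_N<0\}$. By De Giorgi's regularity theorem and interior estimates for the minimal surface equation, $\Omega_\infty$ is a subgraph in the cylinder $\{|y'|<1/32,\ |y_N|<1/32\}$. Its graph function $f$ satisfies $f(0)=0$ and $\|f\|_{C^2}\le C_N\varepsilon$. If $\Pi'$ is the tangent half-space at $0$, then
$$|(\Omega_\infty\triangle\Pi')\cap B_\tau|\le C_N\varepsilon\tau^{N+1},\qquad\operatorname{Per}(\Omega_\infty;\overline B_\tau)\le\big(\operatorname{Per}(\Pi';B_1)+C_N\varepsilon^2\big)\tau^{N-1}.$$
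We may assume $C_N\tau\le1/2$ and $C_N\varepsilon\le1/2$. Then $B_{\tau r_i}(x_i)$ is $\varepsilon$-flat for large $i$, a contradiction.

*Step 2: $C^{1,\alpha}$ regularity.* Let $x_0\in\partial^*\Omega$ be typical. For small $r$, the ball $B_r(x_0)$ is $\varepsilon/2$-flat and $e(x_0,r)\le\delta'/2$. Take $r_1$ slightly less than such an $r$. Then $B_{r_1}(x)$ is $\varepsilon$-flat and $e(x,r_1)\le\delta'$ for all $x$ in a neighbourhood $U$ of $x_0$.

For $x\in\Sigma\cap U$, iterate Step 1 and Lemma 4.5, taking $\delta'$ small. Every ball $B_{\tau^ir_1}(x)$ is $\varepsilon$-flat, and $e(x,\tau^ir_1)\le\tau^{i/4}\delta'$. By Lemma 4.4(b), for all $s\le r_1/8$ and all $F$ with $F\triangle\Omega\Subset B_s(x)$,
$$\mathcal H(\Gamma\cap B_s(x))\le Cs^{N-1+1/4},\qquad\operatorname{Per}(\Omega;B_s(x))\le\operatorname{Per}(F;B_s(x))+Cs^{N-1+1/4}.$$
Since $\Gamma$ is rectifiable, the first bound gives $\mathcal H(\Gamma\cap U)=0$.

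The second bound extends to all small balls near $x_0$. It is trivial for a ball that misses $\Sigma$, and any other ball lies in a ball of twice the radius centred on $\Sigma$. Tamanini's theorem [T] states that a set minimizing perimeter in small balls $B_s$, up to an error $Cs^{N-1+2\alpha}$, has a $C^{1,\alpha}$ boundary near each point of its reduced boundary. So, after shrinking $U$, the set $A\cap U$ is a $C^{1,\alpha}$ subgraph with $\alpha=1/8$.

*Step 3: smoothness.* We use the Hahn–Banach argument that is customary for extremal multiple eigenvalues. Given $Z\in C_c^\infty(U;\mathbb R^N)$, deform $X$ and $v=\xi\cdot u$ by $\mathrm{id}+sZ$, and then dilate to restore the perimeter. With $D$ and $Q$ as in Lemma 4.1, the derivative of the Rayleigh quotient at $s=0$ is
$$q_Z(\xi)=\int_AT_\xi:\nabla Z+\int_{\partial A}\sigma_\xi\operatorname{div}_{\partial A}Z\,d\mathcal H,$$
where
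$$T_\xi=\big(|\nabla v|^2-(D+Q)v^2\big)I-2\nabla v\otimes\nabla v,\qquad\sigma_\xi=\beta v^2+\frac{2D+Q}{(N-1)p}\ge c .$$
The expansion in $s$ is uniform in $\xi\in\mathbb S^{k-1}$. By $k$-optimality, the linear space $\{q_Z\}\subset C(\mathbb S^{k-1})$ contains no strictly negative function. Hence some probability measure on $\mathbb S^{k-1}$ annihilates it. Let $T$ and $\sigma\ge c$ be the averages of $T_\xi$ and $\sigma_\xi$ with respect to this measure. Then
$$\int_AT:\nabla Z+\int_{\partial A}\sigma\operatorname{div}_{\partial A}Z\,d\mathcal H=0\quad\text{for all }Z.$$
Here $T$ is a polynomial in $(u,\nabla u)$, and $\sigma$ is a polynomial in $u$.

Suppose that $\partial A\cap U$ is of class $C^{m,\alpha}$, with $m\ge1$. Schauder estimates for the Robin problem [L] give $u\in C^{m,\alpha}$ up to this boundary. Fields $Z$ supported in $A$ give $\operatorname{div}T=0$ in $A\cap U$. The first integral therefore equals $\int_{\partial A}T\nu\cdot Z\,d\mathcal H$.

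The identity extends to $C^1$ fields, so we may replace $Z$ by $Z/\sigma$. This shows that $\partial A\cap U$ has weak mean curvature $-\sigma^{-1}T\nu\cdot\nu\in C^{m-1,\alpha}$. Hence it is of class $C^{m+1,\alpha}$. By induction it is smooth, and so are the eigenfunctions up to it. This completes the proof of Theorem 1. ∎
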